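\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\def\U{{\sf U}}
\def\f{\rightarrow}
\def\eq{\leftrightarrow}
\def\v{\vdash}
\def\G{\Gamma}
\def\l{\lambda}
\def\F{\displaystyle\frac}
\def\dn{\!\downarrow\!}
\def\Nat{{\it Nat}}
\def\Hom{{\it Hom}}

\title{A proof of the inconsistency of type theory\\
with impredicative universe polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\begin{document}
\maketitle \pagestyle{plain}

\begin{abstract}
Impredicative universe polymorphism, proposed by Monnier, puts a
level-polymorphic type in the universe obtained by setting the
quantified level to zero. We prove that this rule is inconsistent,
already with products and non-cumulative universes only. So is every
variant that puts these types at most a fixed number of universes
higher. Normalization fails and type checking is undecidable.

Whether the rule leads to a contradiction was open. The usual
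paradoxes give a name to a variable structure, which the rule does not
seem to permit. We use a form of Russell's paradox in which only one
fixed structure has to be named.
\end{abstract}

\section{Introduction}

In dependent type theory, types are themselves terms and must be given
a type. The simplest choice, a single type of all types, is
contradictory, as Girard \cite{Gir} discovered. One therefore uses a
hierarchy of universes $\U_0:\U_1:\U_2:\ldots$, a product being placed
at the larger of the levels of its two components. The price is that a
definition as simple as the identity has to be repeated at each level.
Universe polymorphism removes this duplication. It comes in several
forms.

In the first form, the level variables are schematic. A definition can
be used at many levels, but its generality is not expressed by a type.
This is the approach of Harper \& Pollack \cite{HP} and of Sozeau \&
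Tabareau \cite{ST}.

In the second form, there is a quantifier $\forall j\,A$ on levels.
Since the instances of $A$ may be in arbitrarily high universes,
$\forall j\,A$ is put above all the finite levels, as in Agda, or in no
universe at all, as in the theory of Bezem, Coquand, Dybjer \&
Escard\'o \cite{BCDE}. See also Kov\'acs \cite{Kov}. A polymorphic
function then cannot be instantiated with its own type.

The third form is the {\em impredicative universe polymorphism} (IUP)
of Monnier \cite{Mon}, motivated by the language Typer. If $A$ is in
$\U_\ell$, then $\forall j\,A$ is put in $\U_{\ell[0/j]}$. With this
rule the hierarchy contains system $F$, with no need for a special
impredicative sort. Monnier also uses it for closure conversion and to
represent modules with polymorphic fields as tuples. He leaves open the
conditions under which it leads to a contradiction.

The question is not answered by the paradoxes of Girard \cite{Gir},
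Coquand \cite{Coq94,Coq23} and Hurkens \cite{Hur}. These take place in
systems where a fixed universe is closed under quantification over
larger types. With IUP, a quantifier over a fixed large type remains
large, and only a quantifier over {\em all} the levels becomes small.
Moreover, these paradoxes use a map that sends a variable structure on
a large type to an element of this type. We see no way to define such a
map with IUP.

We prove that no further condition is needed: IUP is inconsistent by
itself. The proof uses neither cumulativity, nor sums, nor identity
types, nor inductive types. We also prove that the rule cannot be
repaired by putting $\forall j\,A$ in $\U_{\ell[0/j]+d}$, for any fixed
$d$.

The argument rests on a variant of Russell's paradox for structures
considered up to isomorphism. The representation of sets by graphs in
type theory is due to Miquel \cite{Miq}, who used it to derive
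Russell's paradox in system $U^-$. There, every graph receives a name.
Here, the Russell predicate is restricted to the elements that already
name their own extension, and then a single name is enough. We have not
found this variant in the literature.

Section \ref{calculus} presents the calculus, with the position of
$\forall j\,A$ as a parameter. The inconsistency of IUP is proved in
section \ref{proof} and is extended to the other rules in section
\ref{general}. Section \ref{applic} derives a looping combinator and
the undecidability of type checking. Section \ref{conc} lists what
remains open.

\section{The calculus}\label{calculus}

\begin{definition}
The letters $i,j,k,l$ denote level variables and $x,y,\ldots$ denote
term variables.
\begin{enumerate}
\item The levels are given by
$$\ell ::= \; 0 \;\mid\; j \;\mid\; \ell+1 \;\mid\; \ell\sqcup\ell$$
A level denotes a function of its variables on $\mathbb N$, where
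$\sqcup$ is the maximum. Two levels that denote the same function are
identified, and $\ell\leq\ell'$ is the pointwise order.
\item The terms are given by
$$M ::= \; x \;\mid\; \U_\ell \;\mid\; \Pi x{:}M.\,M \;\mid\;
\l x{:}M.\,M \;\mid\; M\,M \;\mid\; \forall j\,M \;\mid\;
\Lambda j.\,M \;\mid\; M\,\ell$$
\item The reduction $\rhd$ is generated, in any context, by
$(\l x{:}A.\,M)\,N\rhd M[N/x]$ and $(\Lambda j.\,M)\,\ell\rhd
M[\ell/j]$. We write $\rhd^*$ for its reflexive and transitive closure
and $=_\beta$ for the conversion.
\end{enumerate}
\end{definition}

\begin{definition}
\begin{enumerate}
\item A {\em placement} $p$ assigns to each variable $j$ and each level
$\ell$ a level $p_j(\ell)$ that does not contain $j$. It must be
invariant under renaming of $j$ and satisfy
$p_j(\ell)[\ell'/i]=p_j(\ell[\ell'/i])$ when $i\neq j$ and $j$ is not
in $\ell'$.
\item The placement $p$ is {\em bounded by} $d\in\mathbb N$ if
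$p_j(\ell)\leq\ell[0/j]+d$ for all $j$ and $\ell$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $p$ be a placement. The system $\l_p$ has the following rules. A
context $\G$ is a sequence of level variables and of declarations
$x:A$. It is assumed to be well formed, and to declare the variables of
the levels that are used.

\begin{center}
$\F{x:A\in\G}{\G\v x:A}$ \hspace{0.7cm}
$\F{}{\G\v\U_\ell:\U_{\ell+1}}$ \hspace{0.7cm}
$\F{\G\v M:A\quad\G\v A':\U_\ell\quad A=_\beta A'}{\G\v M:A'}$
\medskip

$\F{\G\v A:\U_\ell\quad\G,x:A\v A':\U_{\ell'}}
{\G\v\Pi x{:}A.\,A':\U_{\ell\sqcup\ell'}}$ \hspace{0.7cm}
$\F{\G,j\v A:\U_\ell}{\G\v\forall j\,A:\U_{p_j(\ell)}}$
\medskip

$\F{\G,x:A\v M:A'\quad\G\v\Pi x{:}A.\,A':\U_\ell}
{\G\v\l x{:}A.\,M:\Pi x{:}A.\,A'}$ \hspace{0.7cm}
$\F{\G\v M:\Pi x{:}A.\,A'\quad\G\v N:A}{\G\v M\,N:A'[N/x]}$
\medskip

$\F{\G,j\v M:A\quad\G\v\forall j\,A:\U_\ell}
{\G\v\Lambda j.\,M:\forall j\,A}$ \hspace{0.7cm}
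$\F{\G\v M:\forall j\,A}{\G\v M\,\ell:A[\ell/j]}$
\end{center}
IUP is the system $\l_p$ for $p_j(\ell)=\ell[0/j]$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item The reduction is confluent. In particular, convertible products
have convertible components, and a product is not convertible to a
variable.
\item Typing is preserved by the substitution of a level for a level
variable, and of a term of the right type for a term variable.
\item If $x:A\in\G$ and $\G\v x:A'$, then $A=_\beta A'$.
\item If $\G\v M:A$ and $M\rhd^*M'$, then $\G\v M':A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proofs are those given for Pure Type Systems in \cite{Bar}. The
only new case is the formation of $\forall j\,A$ in (2), which holds
because $p$ commutes with the substitutions. \qed
\end{proof}

\noindent {\bf Examples}
\begin{enumerate}
\item Let $\bot=\forall j\,\Pi X{:}\U_j.\,X$. In IUP, $\bot:\U_1$. If
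$M:\bot$ and $A:\U_\ell$, then $M\,\ell\,A:A$. We say that $\l_p$ is
{\em inconsistent} if $\bot$ has a closed inhabitant.
\item Let $\Nat=\forall j\,\Pi X{:}\U_j.\,(X\f X)\f X\f X$. In IUP,
$\Nat:\U_1$, and a Church numeral can be iterated on a type of any
level.
\item More generally, system $F$ is translated into each $\l_p$ by
sending $\forall X\,A$ to $\forall j\,\Pi X{:}\U_j.\,A$, and the
instantiation of $M$ by a type $A$ of level $\ell$ to $M\,\ell\,A$.
\end{enumerate}

\noindent {\bf Notations and remarks}
\begin{itemize}
\item We write $A\f A'$ for a non-dependent product. The domains of
abstractions are omitted when they are clear.
\item We say that $A$ has level $\ell$ if $A:\U_\ell$. The level of a
type built by products is the join of the levels of its components.
\item The universes are not cumulative. To put a type in a given
universe, we thus have to compute its level exactly. Adding
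cumulativity, or any other rule, preserves inconsistency.
\end{itemize}

\section{Proof of the inconsistency}\label{proof}

\subsection{The idea of the proof}\label{idea}

Consider the type $W(l)=\forall j\,\U_{(j+1)\sqcup l}$. In IUP it has
level $(l+1)\sqcup2$. An element $w$ of $W(2)$ gives, for each $j$, a
proposition $w\,j$ of level $(j+1)\sqcup2$. This is exactly the level
of $W(j)$, and thus $w\,j$ may quantify over $W(j)$. For $j=2$, we get
a proposition that quantifies over $W(2)$ and is represented by an
element of $W(2)$. In the same way, we build a type $V(2)$ whose
elements represent properties of graphs and may speak of $V(2)$.

This self-reference is limited. A proposition is represented only if it
is the instance, at $j=2$, of one that makes sense for every $j$. In
particular, a variable predicate on $V(2)$ cannot be used in it. We
thus need a paradox that names only structures with a closed
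definition.

Say that $x$ {\em names} a structure $(r,F)$, made of a relation and a
predicate, if the property represented by $x$ is ``to be isomorphic to
$(r,F)$''. Think of $(r,F)$ as the set of the vertices of the graph $r$
that satisfy $F$. Then $y$ is a member of $x$, written $R(y,x)$, if $y$
names the set of the $r$-predecessors of one of these vertices. Now $R$
is itself a graph, and some elements $x$ happen to name the structure
$(R,R(\cdot,x))$, that is, their own extension. Let $Q$ be the set of
those of them that are not members of themselves, and let $t$ name
$(R,Q)$. We show that the members of $t$ are exactly the elements of
$Q$. It follows that $t$ names its own extension, and Russell's
argument applies to $t$.

Sections \ref{structures} and \ref{paradox} give this argument in
classical first-order logic. Section \ref{final} carries it out in the
calculus.

\subsection{Some lemmas on structures}\label{structures}

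We work in many-sorted classical logic. There are two basic sorts $V$
and $W$, and function sorts. The individuals are simply typed
$\l$-terms, taken up to $\beta$-conversion. No equality predicate is
used. There are two predicate symbols: $T(w)$, for $w:W$, and
$C(x,\rho,\varphi)$, for $x:V$, $\rho:V\f V\f W$ and $\varphi:V\f W$.

\begin{definition}
\begin{enumerate}
\item A {\em structure} on a sort $Y$ is a pair $S=(r,F)$ of formulas
$r(a,b)$ and $F(a)$, where $a,b$ are distinguished variables of sort
$Y$. We never quantify over structures.
\item For $z:Y$, $S\dn z$ is the structure $(r,r(\cdot,z))$.
\item For $\rho:Y\f Y\f W$ and $\varphi:Y\f W$, $|\rho,\varphi|$ is the
structure given by $T(\rho\,a\,b)$ and $T(\varphi\,a)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{iso}
Let $S=(r,F)$ and $S'=(r',F')$ be structures on $Y$ and $Y'$. For
$f:Y\f Y'$ and $g:Y'\f Y$, the formula $\Hom(f,g,S,S')$ says that, for
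all $a,b:Y$ and $b':Y'$,
\begin{enumerate}
\item[(a)] $F(a)\eq F'(f\,a)$,
\item[(b)] $r(a,b)\eq r'(f\,a,f\,b)$,
\item[(c)] $r(a,g\,b')\eq r'(f\,a,b')$.
\end{enumerate}
The formula $S\cong S'$ is
$\exists f\,\exists g\,(\Hom(f,g,S,S')\wedge\Hom(g,f,S',S))$.
\end{definition}

\begin{lemma}\label{equiv}
\begin{enumerate}
\item If the components of $S$ and $S'$ are pointwise equivalent, then
$S\cong S'$. In particular $S\cong S$.
\item The relation $\cong$ is symmetric and transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the identity for $f$ and $g$. The symmetry is part of the
definition. For the transitivity, it is enough to check that
$\Hom(f,g,S,S')$ and $\Hom(f',g',S',S'')$ imply
$\Hom(f'\circ f,\,g\circ g',S,S'')$. Clauses (a) and (b) are clear, and
(c) is
$$r(a,g\,(g'\,b''))\;\eq\;r'(f\,a,g'\,b'')\;\eq\;
r''(f'(f\,a),b'').$$
\qed
\end{proof}

\begin{lemma}\label{shift}
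Assume $S\cong S'$ and $F(z)$. Then there is $z'$ such that $F'(z')$
and $S\dn z\cong S'\dn z'$.
\end{lemma}

\begin{proof}
Let $f,g$ be given by $S\cong S'$ and let $z'=f\,z$. By (a), we have
$F'(z')$. The same functions witness $S\dn z\cong S'\dn z'$. Indeed,
(b) and (c) do not depend on the unary predicates. Clause (a) for
$(f,g)$ is $r(a,z)\eq r'(f\,a,f\,z)$, which is an instance of (b).
Clause (a) for $(g,f)$ is $r'(a',f\,z)\eq r(g\,a',z)$, which is an
instance of clause (c) of $\Hom(g,f,S',S)$. \qed
\end{proof}

\subsection{The paradox}\label{paradox}

\begin{definition}\label{RQ}
For $x,y:V$ and a structure $S$ on $V$, let
\begin{eqnarray*}
N(x,S) &=& \forall\rho\,\forall\varphi\;
  \big(C(x,\rho,\varphi)\eq|\rho,\varphi|\cong S\big)\\
R(y,x) &=& \exists\rho\,\exists\varphi\,\exists z\;
  \big(N(x,|\rho,\varphi|)\wedge T(\varphi\,z)\wedge
  N(y,|\rho,\varphi|\dn z)\big)\\
D(x) &=& \mbox{the structure }(R,R(\cdot,x))\\
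Q(x) &=& N(x,D(x))\wedge\neg R(x,x)
\end{eqnarray*}
\end{definition}

\noindent {\bf Remark}

These definitions are not recursive. In $R(y,x)$ and $Q(x)$, the
variables $x$ and $y$ occur only as the first argument of $C$. This is
used twice: in the next lemma and in lemma \ref{levels}.

\begin{lemma}\label{names}
\begin{enumerate}
\item If $N(x,S)$ and $S\cong S'$, then $N(x,S')$.
\item If $N(x,|\rho,\varphi|)$ and $N(x,S)$, then
$|\rho,\varphi|\cong S$.
\item If $N(x,S)$ and $N(y,S)$, then $Q(x)\eq Q(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from lemma \ref{equiv}. For (2), the first hypothesis
and the reflexivity of $\cong$ give $C(x,\rho,\varphi)$, and the second
one then gives the result. For (3), we have
$C(x,\rho,\varphi)\eq C(y,\rho,\varphi)$ for all $\rho,\varphi$. By the
remark above, $Q(y)$ is obtained from $Q(x)$ by replacing some atoms by
equivalent ones. \qed
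\end{proof}

\noindent {\em Until the end of section \ref{paradox}, we assume that
$\rho_0:V\f V\f W$, $\varphi_0:V\f W$ and $t:V$ satisfy}
\begin{enumerate}
\item[(H1)] $\forall a\,\forall b\;(T(\rho_0\,a\,b)\eq R(a,b))$,
\item[(H2)] $\forall a\;(T(\varphi_0\,a)\eq Q(a))$,
\item[(H3)] $N(t,(R,Q))$.
\end{enumerate}

\begin{lemma}\label{members}
For each $y$, $R(y,t)\eq Q(y)$.
\end{lemma}

\begin{proof}
Assume $Q(y)$. By (H1), (H2) and lemma \ref{equiv}, we have
$|\rho_0,\varphi_0|\cong(R,Q)$ and $|\rho_0,\varphi_0|\dn y\cong D(y)$.
Since $N(t,(R,Q))$ and $N(y,D(y))$, lemma \ref{names}(1) gives
$N(t,|\rho_0,\varphi_0|)$ and $N(y,|\rho_0,\varphi_0|\dn y)$. By (H2),
$T(\varphi_0\,y)$. Thus $\rho_0,\varphi_0,y$ are witnesses for
$R(y,t)$.

Conversely, let $\rho,\varphi,z$ be witnesses for $R(y,t)$. By (H3) and
lemma \ref{names}(2), $|\rho,\varphi|\cong(R,Q)$. By lemma \ref{shift},
there is $z'$ such that $Q(z')$ and
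$$|\rho,\varphi|\dn z\;\cong\;(R,Q)\dn z'\;=\;D(z').$$
Lemma \ref{names}(1) gives $N(y,D(z'))$. Since $Q(z')$, we also have
$N(z',D(z'))$. By lemma \ref{names}(3), $Q(y)$ follows from $Q(z')$.
\qed
\end{proof}

\begin{proposition}\label{contra}
The hypotheses (H1), (H2) and (H3) are contradictory.
\end{proposition}

\begin{proof}
By lemmas \ref{members} and \ref{equiv}, $(R,Q)\cong D(t)$. By (H3) and
lemma \ref{names}(1), $N(t,D(t))$. Thus $Q(t)\eq\neg R(t,t)$. But
$Q(t)\eq R(t,t)$ by lemma \ref{members}. \qed
\end{proof}

\subsection{Proof of the inconsistency}\label{final}

We first recall the negative translation of classical logic. It is
available in every $\l_p$.

\begin{definition}\label{formula}
Let $B$ be a type. A {\em $B$-formula} is a type of the form
$\Pi x_1{:}A_1\ldots\Pi x_n{:}A_n.\,B$, where $n\geq0$. Falsity is
interpreted by $B$, and $\neg A$ is $A\f B$. Implication and universal
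quantification over a sort are interpreted by products. Finally,
$A\wedge A'$ is $\neg(A\f\neg A')$, $\exists x{:}Y\,A$ is
$\neg\Pi x{:}Y.\,\neg A$, and $A\eq A'$ is $(A\f A')\wedge(A'\f A)$.
\end{definition}

\begin{lemma}\label{classical}
Interpret the sorts by types and the atomic formulas by $B$-formulas.
Then every formula is interpreted by a $B$-formula, and every classical
derivation by a term of the corresponding type.
\end{lemma}

\begin{proof}
Any two types have a product, thus no condition on the levels arises.
If $A=\Pi\vec x{:}\vec A.\,B$, then
$\l h.\,\l\vec x.\,h\,(\l h'.\,h'\,\vec x)$ has type $\neg\neg A\f A$.
The other rules of natural deduction for implication and universal
quantification are typing rules, and those for $\wedge$ and $\exists$
are derived from them as usual. \qed
\end{proof}

\noindent {\em In the rest of this section, the system is IUP and $B$
is a type of level at most $2$. We write $L(j)$ for $(j+1)\sqcup2$.}

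\begin{definition}\label{WV}
\begin{eqnarray*}
W(l) &=& \forall j\;\U_{(j+1)\sqcup l}\\
V(l) &=& \forall j\,\forall k\;\Pi Y{:}\U_k.\;
 (Y\f Y\f W(j))\f(Y\f W(j))\f\U_{(j+1)\sqcup k\sqcup l}
\end{eqnarray*}
\end{definition}

\begin{lemma}\label{small}
The types $W(l)$ and $V(l)$ have level $L(l)$.
\end{lemma}

\begin{proof}
The body of $W(l)$ has level $(j+2)\sqcup(l+1)$, which becomes
$2\sqcup(l+1)$ for $j=0$. The body of $V(l)$ has level
$(k+1)\sqcup L(j)\sqcup(j+2)\sqcup(l+1)$, which also becomes
$2\sqcup(l+1)$ for $k=j=0$. \qed
\end{proof}

\begin{definition}\label{atj}
Let $j$ be a level. The {\em interpretation at $j$} sends the sorts $V$
and $W$ to $V(j)$ and $W(j)$, and the atomic formulas to
$$T_j(w)=\neg\neg\,(w\;j)\qquad\qquad
C_j(x,\rho,\varphi)=\neg\neg\,(x\;j\;L(j)\;V(j)\;\rho\;\varphi).$$
We write $\cong_j$, $R_j$ and $Q_j$ for the interpretations of $\cong$,
$R$ and $Q$.
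\end{definition}

\begin{lemma}\label{levels}
Let $j,k$ be variables.
\begin{enumerate}
\item If each of $x,y$ has type $V(j)$ or $V(2)$, then $R_j(y,x)$ and
$Q_j(x)$ are types of level $L(j)$.
\item If $Y:\U_k$, $\rho:Y\f Y\f W(j)$ and $\varphi:Y\f W(j)$, then
$|\rho,\varphi|\cong_j(R_j,Q_j)$ is a type of level $L(j)\sqcup k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w:W(j)$, then $w\;j$ has level $j+1$. Let $x:V(l)$, where $l$ is
$j$ or $2$, and let $\rho:V(j)\f V(j)\f W(j)$ and
$\varphi:V(j)\f W(j)$. By lemma \ref{small}, $V(j):\U_{L(j)}$. Thus
$x\;j\;L(j)\;V(j)\;\rho\;\varphi$ is well typed, and its level is
$(j+1)\sqcup L(j)\sqcup l=L(j)$.

Since $x$ and $y$ occur only as the first argument of $C$, the formulas
in (1) are well typed for both choices of $l$. They are built by
products from the terms just considered and from $B$, $W(j)$ and
$V(j)$. All of these have level at most $L(j)$, and $V(j)$ does occur.
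The level is thus exactly $L(j)$. In (2), the only other component is
$Y$, which does occur. \qed
\end{proof}

\begin{proposition}\label{inhab}
The type $B$ is inhabited.
\end{proposition}

\begin{proof}
Define
\begin{eqnarray*}
\rho_0 &=& \l a{:}V(2).\,\l b{:}V(2).\,\Lambda j.\;R_j(a,b)\\
\varphi_0 &=& \l a{:}V(2).\,\Lambda j.\;Q_j(a)\\
t &=& \Lambda j.\,\Lambda k.\,\l Y.\,\l\rho.\,\l\varphi.\;
 \big(|\rho,\varphi|\cong_j(R_j,Q_j)\big)
\end{eqnarray*}
We have $W(2)=\forall j\,\U_{L(j)}$, and the last universe in $V(2)$ is
$\U_{L(j)\sqcup k}$. Lemma \ref{levels} thus gives
$$\rho_0:V(2)\f V(2)\f W(2),\qquad\varphi_0:V(2)\f W(2),\qquad
t:V(2).$$
These are the required sorts for the interpretation at $2$. Moreover,
\begin{eqnarray*}
T_2(\rho_0\,a\,b) &\rhd^*& \neg\neg\,R_2(a,b)\\
T_2(\varphi_0\,a) &\rhd^*& \neg\neg\,Q_2(a)\\
C_2(t,\rho,\varphi) &\rhd^*&
 \neg\neg\,\big(|\rho,\varphi|\cong_2(R_2,Q_2)\big)
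\end{eqnarray*}
By the conversion rule, the interpretations at $2$ of (H1), (H2) and
(H3) are universally quantified instances of $\neg\neg A\eq A$, where
$A$ is a $B$-formula. They are thus inhabited. Proposition \ref{contra}
and lemma \ref{classical} give a term of type $B$. \qed
\end{proof}

\begin{theorem}\label{main}
IUP is inconsistent.
\end{theorem}

\begin{proof}
Apply proposition \ref{inhab} to $B=\bot$, which is closed and has
level $1$. \qed
\end{proof}

\section{The bounded placements}\label{general}

A natural way to try to repair the rule is to substitute a larger
constant for $j$, or to add a constant to the result. Both give bounded
placements, since $\ell[n/j]\leq\ell[0/j]+n$. We show that this does
not help. Sections \ref{structures} and \ref{paradox} and lemma
\ref{classical} are unchanged, and only the levels have to be computed
again.

\medskip

\noindent {\em In this section and the next one, $p$ is a placement
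bounded by $d$. We let $e=2d+1$, $c=5d+2$ and $L(j)=(j+e)\sqcup c$. The
type $B$ has level at most $c$.}

\begin{definition}
\begin{eqnarray*}
W(l) &=& \forall j\;\U_{(j+e)\sqcup l}\\
V(l) &=& \forall j\,\forall k\;\Pi Y{:}\U_k.\;
 (Y\f Y\f W(j))\f(Y\f W(j))\f\U_{(j+e)\sqcup k\sqcup l}
\end{eqnarray*}
We denote by $w(l)$ and $v(l)$ the levels of these types in $\l_p$.
\end{definition}

\begin{lemma}\label{small2}
We have $w(l)\leq L(l)$ and $v(l)\leq L(l)$.
\end{lemma}

\begin{proof}
The body of $W(l)$ has level $(j+e+1)\sqcup(l+1)$. Thus
$$w(l)\;\leq\;(e+1+d)\sqcup(l+1+d)\;\leq\;L(l).$$
The body of $V(l)$ has level
$\ell=(k+1)\sqcup w(j)\sqcup(j+e+1)\sqcup(l+1)$. By the previous bound,
$\ell[0/k][0/j]\leq(e+1+d)\sqcup(l+1)$. Each of the two quantifiers
adds at most $d$. Thus
$$v(l)\;\leq\;(e+1+3d)\sqcup(l+1+2d)\;=\;L(l).$$
\qed
\end{proof}

The interpretation at $j$ is the one of definition \ref{atj}, except
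that we now take
$C_j(x,\rho,\varphi)=\neg\neg\,(x\;j\;v(j)\;V(j)\;\rho\;\varphi)$. Its
formulas may have a level below $L(j)$. To raise this level, we use
$$I(j)=\U_{\ell}\f\U_{\ell},\qquad\mbox{where }
\ell=(j+2d)\sqcup(c-1).$$
This type has level exactly $L(j)$ and is inhabited by the identity.

\begin{lemma}\label{levels2}
Let $j,k$ be variables.
\begin{enumerate}
\item If each of $x,y$ has type $V(j)$ or $V(c)$, then
$I(j)\f R_j(y,x)$ and $I(j)\f Q_j(x)$ have level $L(j)$.
\item If $Y:\U_k$, $\rho:Y\f Y\f W(j)$ and $\varphi:Y\f W(j)$, then
$I(j)\f\big(|\rho,\varphi|\cong_j(R_j,Q_j)\big)$ has level
$L(j)\sqcup k$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $W(j)$, applied to $j$, has level $j+e$. If $x:V(l)$,
where $l$ is $j$ or $c$, then $x\;j\;v(j)\;V(j)\;\rho\;\varphi$ has
level $(j+e)\sqcup v(j)\sqcup l$. By lemma \ref{small2}, these levels
and those of $W(j)$, $V(j)$ and $B$ are at most $L(j)$. We conclude as
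in lemma \ref{levels}, the level $L(j)$ being now reached by $I(j)$.
\qed
\end{proof}

\begin{proposition}\label{inhab2}
The type $B$ is inhabited in $\l_p$.
\end{proposition}

\begin{proof}
Define
\begin{eqnarray*}
\rho_0 &=& \l a{:}V(c).\,\l b{:}V(c).\,\Lambda j.\;I(j)\f R_j(a,b)\\
\varphi_0 &=& \l a{:}V(c).\,\Lambda j.\;I(j)\f Q_j(a)\\
t &=& \Lambda j.\,\Lambda k.\,\l Y.\,\l\rho.\,\l\varphi.\;
 I(j)\f\big(|\rho,\varphi|\cong_j(R_j,Q_j)\big)
\end{eqnarray*}
By lemma \ref{levels2}, these terms have the required sorts for the
interpretation at $c$. After reduction, (H1), (H2) and (H3) are
universally quantified instances of $\neg\neg(I(c)\f A)\eq A$, where
$A$ is a $B$-formula. They are inhabited because $I(c)$ is. Proposition
\ref{contra} and lemma \ref{classical} give the result. \qed
\end{proof}

\begin{theorem}\label{main2}
For every bounded placement $p$, the system $\l_p$ is inconsistent.
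\end{theorem}

\begin{proof}
The level of $\bot$ is $p_j(j+1)\leq d+1\leq c$. \qed
\end{proof}

\section{Some applications}\label{applic}

\subsection{A looping combinator}

Howe \cite{Howe} obtained a looping combinator from Girard's paradox,
following a suggestion of Meyer \& Reinhold \cite{MR}. Coquand \&
Herbelin \cite{CH} did so for a large class of inconsistent Pure Type
Systems, by inserting a variable $f$ throughout a proof of falsity. We
adapt their method. Let $m=p_j(j+1)$ be the level of $\Nat$. Note that
$m\leq c$.

\begin{theorem}\label{loop}
There are closed terms $Y_n$ of type $\Pi B{:}\U_m.\,(B\f B)\f B$, for
$n\in\mathbb N$, such that $Y_n\,B\,f=_\beta f\,(Y_{n+1}\,B\,f)$.
\end{theorem}

\begin{proof}
Let $B$ be a variable of type $\U_m$ and consider the term of type $B$
given by proposition \ref{inhab2}. It is built by abstractions and
applications from {\em hypotheses}, i.e. the variables introduced by
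the implications, and from {\em individuals}. We count $I(c)$ among the
sorts. Hypotheses occur neither in the types nor in the individuals.

To keep the two kinds of arguments apart, mark the products,
abstractions and applications that come from an implication. This
amounts to having two copies of the product, and lemma \ref{basic}
still holds. By typing, a reduction then replaces a hypothesis by a
proof, and an individual variable by an individual.

Each sub-proof that is not a hypothesis proves a $B$-formula. By
$\eta$-expanding these sub-proofs, we get a {\em command} $K_0$, in the
sense of the grammar
$$K ::= P\;a_1\ldots a_r\qquad\quad
P ::= h\;\mid\;\l y_1\ldots y_q.\,K\qquad\quad
a ::= P\;\mid\;u$$
where $r,q\geq0$, $h$ is a hypothesis, $u$ is an individual, and every
command has type $B$. The only free variable of $K_0$ is $B$.

Let $K_n$ be a command whose only free variable is $B$. Its head is not
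a hypothesis, thus $K_n=(\l y_1\ldots y_q.\,K)\;a_1\ldots a_r$. Both
$K$ and $K_n$ have type $B$, which is not convertible to a product.
Hence $q=r$, and $K_{n+1}=K[\vec a/\vec y\,]$ is again a command whose
only free variable is $B$. This defines $K_n$ for every $n$.

Let $f:B\f B$. Define $K^f$ by replacing, at all depths, each
$\l\vec y.\,K'$ by $\l\vec y.\,f\,K'$, and by leaving the individuals
unchanged. This preserves the typing, because no proof occurs in a
type, and it commutes with the substitutions. Thus
$K_n^f\rhd^*f\,K_{n+1}^f$. Take $Y_n=\l B.\,\l f.\,K_n^f$. \qed
\end{proof}

\begin{corollary}
For every bounded placement $p$, some closed typed term of $\l_p$ has
no normal form.
\end{corollary}

\begin{proof}
By confluence, the body of a normal form of $Y_0$ would begin with $n$
applications of $f$, for every $n$. \qed
\end{proof}

\subsection{Type checking}

\begin{theorem}
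For every bounded placement $p$, type checking in $\l_p$ is
undecidable.
\end{theorem}

\begin{proof}
Let $E_0,E_1$ be disjoint, recursively enumerable and recursively
inseparable sets. Let $\chi(n,s)$ be a primitive recursive function
with value $0$ if $n$ has been enumerated in $E_0$ at stage $s$, $1$ if
it has been enumerated in $E_1$, and $2$ otherwise. Write
$\widetilde n$ for the Church numeral of $n$.

Since $\l_p$ contains system $F$, the function $\chi$ and the
conditional are definable on $\Nat$. We can thus compute from $n$ a
closed term $G_n$ of type $(\Nat\f\Nat)\f\Nat\f\Nat$ such that
$G_n\,g\,\widetilde s$ is convertible to $\widetilde{\chi(n,s)}$ if
$\chi(n,s)<2$, and to $g\,\widetilde{s+1}$ otherwise. The type
$\Nat\f\Nat$ has level $m$. Let
$$M_n=Y_0\;(\Nat\f\Nat)\;G_n\;\widetilde0.$$
By theorem \ref{loop}, $M_n=_\beta\widetilde0$ if $n\in E_0$, and
$M_n=_\beta\widetilde1$ if $n\in E_1$. By lemma \ref{basic}, the
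judgment
$$P:\Nat\f\U_0,\;x:P\,\widetilde0\;\v\;x:P\,M_n$$
holds if $n\in E_0$ and fails if $n\in E_1$. A type checking algorithm
would thus separate $E_0$ from $E_1$. \qed
\end{proof}

\section{Remarks and open questions}\label{conc}

\begin{enumerate}
\item In proposition \ref{inhab}, $B$ may be a variable of type $\U_0$.
The rule for $\forall$ is then needed only to form $W(l)$ and $V(l)$.
Levels are never analysed and are not elements of a type: they occur
only as indices of universes and as level arguments.

\item Proposition \ref{contra} also gives a proof of Coquand's theorem
\cite{Coq94} that system $U^-$ is inconsistent. Take $W=*$ and
$V=\Pi Y{:}\square.\,(Y\f Y\f*)\f(Y\f*)\f*$, with $T(w)=\neg\neg\,w$
and $C(x,\rho,\varphi)=\neg\neg\,(x\,V\rho\,\varphi)$. Take $R$ and $Q$
themselves for $\rho_0$ and $\varphi_0$, and
$t=\l Y.\,\l\rho.\,\l\varphi.\,(|\rho,\varphi|\cong(R,Q))$. This proof
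uses no notion of well-foundedness, and its only abstraction over a
kind is the one in the closed term $t$.

\item In IUP, the bodies of $W(l)$ and $V(l)$ have a level that
contains $j+2$. The translation of system $F$ needs only bodies whose
level contains at most $j+1$. Is IUP consistent when the rule for
$\forall j$ is restricted to such bodies? Our proof does not apply to
this fragment, and we have no model for it.

\item Theorem \ref{main2} needs a single bound $d$ for all the levels,
because $e$ is chosen after $d$. Suppose that $\forall j\,A$ is put at
level $\ell+n$ when $A$ has level $(j+n)\sqcup\ell$ and $j$ is not in
$\ell$. The resulting system still contains system $F$, but the shift
now grows with $n$. Is it consistent?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bar} H. Barendregt. Lambda calculi with types. In {\em
Handbook of Logic in Computer Science}, vol. 2, Oxford University
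Press, 1992.

\bibitem{BCDE} M. Bezem, T. Coquand, P. Dybjer and M. Escard\'o. Type
theory with explicit universe polymorphism. In {\em TYPES 2022}, LIPIcs
269, 2023.

\bibitem{Coq94} T. Coquand. A new paradox in type theory. In {\em
Logic, Methodology and Philosophy of Science IX}, Elsevier, 1994.

\bibitem{Coq23} T. Coquand. A variation of Reynolds-Hurkens paradox.
arXiv:2308.16726, 2023.

\bibitem{CH} T. Coquand and H. Herbelin. A-translation and looping
combinators in pure type systems. {\em Journal of Functional
Programming} 4(1), 1994.

\bibitem{Gir} J.-Y. Girard. {\em Interpr\'etation fonctionnelle et
\'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}.
Th\`ese d'\'Etat, Universit\'e Paris VII, 1972.

\bibitem{HP} R. Harper and R. Pollack. Type checking with universes.
{\em Theoretical Computer Science} 89(1), 1991.

\bibitem{Howe} D. Howe. The computational behaviour of Girard's
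paradox. In {\em LICS}, 1987.

\bibitem{Hur} A. Hurkens. A simplification of Girard's paradox. In {\em
TLCA}, LNCS 902, 1995.

\bibitem{Kov} A. Kov\'acs. Generalized universe hierarchies and
first-class universe levels. In {\em CSL}, LIPIcs 216, 2022.

\bibitem{MR} A. Meyer and M. Reinhold. ``Type'' is not a type. In {\em
POPL}, 1986.

\bibitem{Miq} A. Miquel. {\em Le calcul des constructions implicite :
syntaxe et s\'emantique}. PhD thesis, Universit\'e Paris VII, 2001.

\bibitem{Mon} S. Monnier. The case for impredicative universe
polymorphism. Abstract and talk, {\em TYPES 2025}, Glasgow, 2025.

\bibitem{ST} M. Sozeau and N. Tabareau. Universe polymorphism in Coq.
In {\em ITP}, LNCS 8558, 2014.

\end{thebibliography}

\end{document}
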